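\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\journal{Physics Letters B}
\begin{document}
\begin{frontmatter}
\title{\bf Matter instability in modified teleparallel gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear stability of static, spherically symmetric fluid stars in
$f(T)$ gravity, perturbing the metric, the fluid and the Lorentz part of the
tetrad together. Contrary to an earlier claim, these bodies are unstable. Let
$f$ be smooth and nonlinear as $T\to0^-$, with $f(0)=0$ and $f_T>0$. Then every
star with the standard regular tetrad admits exact solutions of the linearized
equations in which the torsion scalar and a gauge invariant part of the Ricci
tensor grow at a rate proportional to the multipole number $\ell$. The
linearized Cauchy problem is therefore ill posed, whatever the sign and size of
$f_{TT}$. For $f=T+\epsilon\varphi(T)$ with $\epsilon\to0$ we obtain the
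dispersion relation in closed form, and it does not contain $\varphi$. If the
density does not increase outwards, it has a growing root for every $\ell\ge2$
at every radius $r$, with an e-folding time of at most $2r/c$.
\begin{description}
\item[PACS numbers] 04.50.Kd, 04.40.Dg
\item[Key Words] Teleparallel Gravity, Matter Stability, Stellar Perturbations
\end{description}
\end{abstract}
\end{frontmatter}

\section{Introduction}

The description of gravity by distant parallelism goes back to Einstein
\cite{Ein30}. Its basic field is a tetrad, which determines both the metric and
a flat connection with torsion. The torsion scalar $T$ of this connection
equals the Ricci scalar up to a divergence, so the Lagrangian $T$ reproduces
general relativity \cite{Haya79}.

The accelerated expansion of the universe has drawn attention to nonlinear
Lagrangians $f(T)$ \cite{FT,Reviews}. Their field equations are of second order
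but are not invariant under local Lorentz transformations \cite{Li11}. The
Hamiltonian analyses of Refs.~\cite{Ham} find three extra degrees of freedom,
while Ref.~\cite{FG18} finds one. None propagates in linear perturbations of
flat Friedmann or Bianchi I universes \cite{Cosmo,Dan25}, and around Minkowski
space the new fields are strongly coupled \cite{Mink}. Nonunique evolution has
also been found for Minkowski and Friedmann backgrounds \cite{Ong13}. Golovnev
\cite{Gol24} suggested that the missing modes might appear around static
spherical solutions, where the gradient of $T$ is spacelike, and noted that the
lack of exact solutions makes this hard to check.

Any acceptable theory must allow bodies like the sun and the earth to remain in
equilibrium. Dolgov and Kawasaki \cite{Dolg03} showed that a simple $f(R)$
model fails this test, and Faraoni \cite{Far06} traced the failure to the sign
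of $f_{RR}$. Behboodi, Akhshabi and Nozari \cite{BAN12} applied the test to
$f(T)$ gravity. From the trace of the field equations, with homogeneous and
isotropic perturbations, they concluded that matter is stable for every $f$.
Instabilities of collapsing bodies have been discussed for particular models
\cite{Collapse}, and many equilibrium stars have been constructed \cite{Stars}.
To our knowledge, however, the nonradial perturbations of a star, including the
Lorentz part of its tetrad, have not been analyzed.

In this paper we carry out this analysis for even parity and show that the
conclusion of Ref.~\cite{BAN12} is reversed. Nonlinear $f(T)$ gravity makes
regular stars unstable, with no upper bound on the growth rate, and no choice
of the sign of $f_{TT}$ helps. The proof needs neither an explicit background
solution nor a weak field approximation.

\section{Field equations}

We use the signature $(-,+,+,+)$ and set $c=1$, $\kappa=8\pi G$. The tetrad
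$e_i^\mu$ gives the metric $g^{\mu\nu}=\eta^{ij}e_i^\mu e_j^\nu$, whose
Levi-Civita connection is $\nabla$. The contorsion and its trace are defined by
\begin{equation}
\nabla_\rho e_i^\mu=K^\mu{}_{\nu\rho}\,e_i^\nu,\qquad
K_{\mu\nu\rho}=-K_{\nu\mu\rho},\qquad K_\nu=K^\mu{}_{\nu\mu}.
\label{K}
\end{equation}
The Weitzenb\"ock connection is $\hat\nabla=\nabla-K$, and the torsion scalar is
\begin{equation}
T=K_\mu K^\mu+K_{\mu\nu\rho}K^{\nu\rho\mu}=R+2\nabla_\mu K^\mu .
\label{T}
\end{equation}
In a flat Friedmann universe $T=-6H^2$, so our $f$ is the same function as in
Ref.~\cite{BAN12}. The action is
\begin{equation}
I=\frac1{2\kappa}\int d^4x\,|e|\,f(T)+I_m ,
\end{equation}
with matter coupled to the metric only. A variation
$\delta e_i^\mu=\sigma^\mu{}_\nu e_i^\nu$ gives
$\delta I=\kappa^{-1}\int d^4x\,|e|\,\sigma^{\nu\mu}E_{\mu\nu}$, and the field
equations take the covariant form \cite{Li11}
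\begin{align}
E_{\mu\nu}\equiv{}&f_TG_{\mu\nu}+g_{\mu\nu}K^\sigma\partial_\sigma f_T
-K_\mu\partial_\nu f_T-K_{\mu\sigma\nu}\partial^\sigma f_T\nonumber\\
&+\tfrac12(Tf_T-f)g_{\mu\nu}-\kappa\Theta_{\mu\nu}=0 .
\label{E}
\end{align}
Here $f_T=df/dT$, $G_{\mu\nu}$ is the Einstein tensor and $\Theta_{\mu\nu}$ is
the energy-momentum tensor. The antisymmetric part of (\ref{E}) is
\begin{equation}
K_\mu\partial_\nu f_T-K_\nu\partial_\mu f_T
+(K_{\mu\sigma\nu}-K_{\nu\sigma\mu})\partial^\sigma f_T=0 .
\label{anti}
\end{equation}
Diffeomorphism invariance, for which
$\sigma^{\mu\nu}=\xi^\rho K^{\mu\nu}{}_\rho-\nabla^\nu\xi^\mu$, gives the
identity
\begin{equation}
\nabla^\mu E_{\mu\nu}+K^{\sigma\mu}{}_\nu E_{[\mu\sigma]}
=-\kappa\nabla^\mu\Theta_{\mu\nu}.
\label{Noether}
\end{equation}

We take $f$ to be smooth with $f_T>0$ on the range of $T$ considered. The
matter is a perfect fluid,
$\Theta_{\mu\nu}=(\rho+p)U_\mu U_\nu+pg_{\mu\nu}$, with a smooth equation of
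state $p(\rho)$. Inside the body we assume $\rho>0$, $p>0$ and
$0<c_s^2=dp/d\rho\le1$.

\section{Matter Stability}

A static spherical body is described by the tetrad
\begin{equation}
e^0=N(x)\,dt,\qquad e^i=\hat r^i\,dx+r(x)\,d\hat r^i\quad(i=1,2,3),
\label{tetrad}
\end{equation}
where $\hat r^i$ runs over the unit sphere. The metric is
$ds^2=-N^2dt^2+dx^2+r^2d\Omega^2$. This is the standard tetrad for $f(T)$ stars
\cite{Stars}. It is equivalent to the diagonal tetrad with the flat spin
connection of Ref.~\cite{KS16}.

A prime will denote $\partial_x$ and a dot $N^{-1}\partial_t$. Tensor
components refer to the orthonormal basis formed by $u=N^{-1}\partial_t$ (index
$0$), $n=\partial_x$ (index $n$) and two vectors tangent to the spheres
(indices $A,B,\dots$). From (\ref{K}),
\begin{equation}
K_{\mu\nu\rho}=k_{\mu\rho}n_\nu-k_{\nu\rho}n_\mu,\qquad
k^0{}_0=a\equiv\frac{N'}N,\qquad
k^A{}_B=b\,\delta^A_B,\quad b\equiv\frac{r'-1}r,
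\label{Kbg}
\end{equation}
and the other components of $k$ vanish. Then $T=4ab+2b^2$ and (\ref{anti})
holds identically. The $00$ and $nn$ components of (\ref{E}) are
\begin{align}
2(f_Tb)'+f_T\Big(\frac{4b}r+3b^2\Big)+\frac12(Tf_T-f)&=-\kappa\rho,
\label{tt}\\
\frac{2f_T}r\,(a+b)&=\kappa p+\frac f2-Tf_T ,
\label{rr}
\end{align}
and the fluid obeys $p'=-(\rho+p)a$. Where $b\ne0$ we define two dimensionless
functions,
\begin{equation}
\alpha=-\frac{a+b}{2b},\qquad \beta=\frac{rT'}{8b^2},
\qquad\text{so that}\quad T=-2(1+4\alpha)b^2 .
\label{ab}
\end{equation}

We now perturb the tetrad by
\begin{equation}
\delta e_i^\mu=\big(\lambda^\mu{}_\nu-\tfrac12h^\mu{}_\nu\big)e_i^\nu ,
\end{equation}
where $h_{\mu\nu}=\delta g_{\mu\nu}$ and the antisymmetric $\lambda_{\mu\nu}$
is a local Lorentz transformation. Let $Y$ be a real normalized spherical
harmonic of degree $\ell\ge2$, and put
\[
L=\sqrt{\ell(\ell+1)},\qquad q=L/r,\qquad Y_A=D_AY/q ,
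\]
where $D_A$ is the covariant derivative on the sphere of radius $r$. For even
parity \cite{RW57} we have $\lambda_{AB}=0$ and write
\begin{equation}
\lambda_{0n}=\psi Y,\qquad \lambda_{An}=XY_A,\qquad \lambda_{0A}=VY_A,\qquad
\delta T=\frac{T'}{2b}\,\zeta Y .
\label{amp}
\end{equation}
The amplitudes $\mathbf y=(\psi,X,\zeta,V)$ depend on $t$ and $x$.
Linearizing (\ref{T}) and (\ref{anti}) gives (see \ref{appA})
\begin{equation}
\begin{aligned}
r\dot\psi&=\alpha LX-\beta\zeta+\cdots,\qquad&
r\dot X&=L\psi-V+\cdots,\\
r\dot\zeta&=LV-2\psi+\cdots,&
r\dot V&=\alpha L\zeta-X+\cdots,
\end{aligned}
\label{main}
\end{equation}
where the ellipses stand for terms linear in $h_{\mu\nu}$ and its first
derivatives. We abbreviate this as $r\dot{\mathbf y}=\mathcal A\mathbf y+\cdots$.
The system contains no radial derivative of $\mathbf y$, and $f$ enters it only
through the background.

To tell a physical instability from a growing gauge mode we use
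\begin{equation}
\Delta^A{}_B=\delta G^A{}_B-\tfrac12\delta^A_B\,\delta G^C{}_C .
\end{equation}
This is the splitting of the two angular eigenvalues of the Ricci tensor. It
depends only on the metric. It is also invariant under infinitesimal
diffeomorphisms, because the angular block of $\pounds_\xi G^\mu{}_\nu$ is a
pure trace on a spherical background. In general relativity with a perfect
fluid it vanishes. Here its harmonic amplitude is (\ref{appA})
\begin{equation}
\Delta=\frac{f_T'}{f_T}\left(\sqrt{\frac{L^2-2}2}\;\frac Xr+\cdots\right),
\qquad f_T'=f_{TT}T' .
\label{Delta}
\end{equation}

For large $L$, the leading terms of (\ref{main}) give
$\ddot X=\alpha q^2X$ and $\ddot\zeta=\alpha q^2\zeta$. Thus $-\alpha$ is a
squared propagation speed along the spheres, and $\alpha>0$ signals a gradient
instability. The following statement shows that the coupling to the metric and
the fluid, and the constraints, do not remove it. We write $\|\cdot\|$ for the
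$L^2$ norm of an amplitude with respect to $x$.

\medskip\noindent{\bf Result 1.} {\it Suppose that a smooth static solution has
$b\ne0$, $\alpha>0$ and $f_T'\ne0$ on a shell $x_1\le x\le x_2$ inside the
fluid, and let
\begin{equation}
\gamma(x)=N\sqrt\alpha/r .
\end{equation}
There are positive constants $t_0$, $\ell_0$ and $C$ with the following
property. For every $\ell\ge\ell_0$, the complete linearized field and fluid
equations have a smooth solution on $0\le t\le t_0$, in harmonic gauge and
supported in the shell, such that
\begin{equation}
\frac1C\le\|e^{-L\gamma t}\,\delta T\|\le C,\qquad
\frac LC\le\|e^{-L\gamma t}\,\Delta\|\le CL .
\label{growth}
\end{equation}
Each $C^k$ norm of its initial data is bounded by a power of $\ell$.}

\medskip
The proof is given in \ref{appB}. These solutions vanish outside the shell, so
no boundary condition at the centre or the surface can exclude them. If we
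multiply them by $e^{-\sqrt L}$, their initial data tend to zero with all
derivatives as $\ell\to\infty$, while $\|\Delta\|\to\infty$ at every time
$0<t\le t_0$. The linearized Cauchy problem is therefore ill posed in the sense
of Hadamard.

It remains to find the sign of $\alpha$ in a star. We call the centre regular
if $r$ and $N$ extend to smooth odd and even functions of $x$, with $r'(0)=1$
and $N(0)>0$. Then $T=0$ at the centre. Let $\rho_c$ and $p_c$ be the central
density and pressure.

\medskip\noindent{\bf Result 2.} {\it Suppose that $f$ is not an affine
function on any interval $-\delta<T<0$. In every star with a regular centre and
$-2\kappa p_c<f(0)<2\kappa\rho_c$, there are shells satisfying the hypotheses
of Result 1 arbitrarily close to the centre.

Suppose also that $f(0)=0$ and that $f-2Tf_T\ge0$ for the negative values of
$T$ occurring in the star. Then $b<0$ and $\alpha>0$ throughout the interior,
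and Result 1 applies around every radius at which $f_T'\ne0$.}

\medskip
To prove this, expand $a=a_1x+O(x^3)$ and $b=b_1x+O(x^3)$. Equations (\ref{tt})
and (\ref{rr}) give
\begin{equation}
6f_T(0)\,b_1=-\kappa\rho_c+\tfrac12f(0),\qquad
2f_T(0)\,(a_1+b_1)=\kappa p_c+\tfrac12f(0).
\end{equation}
Hence $b_1<0$ and
\begin{equation}
\alpha(0)=\frac32\;\frac{2\kappa p_c+f(0)}{2\kappa\rho_c-f(0)}>0 ,
\label{centre}
\end{equation}
which equals $3p_c/2\rho_c$ when $f(0)=0$. By (\ref{ab}), $T'<0$ for small
$x>0$, and $T$ takes every value in some interval $-\delta<T<0$. Therefore
$f_{TT}T'\ne0$ at radii arbitrarily close to the centre, which proves the first
part.

For the second part, suppose that $b$ has a first zero at some $x>0$. There
$T=0$ and $b'\ge0$, whereas (\ref{tt}) gives $2f_Tb'=-\kappa\rho<0$. So $b<0$
everywhere. Next, $a+b$ is positive near the centre. At a zero of $a+b$ we
would have $T=-2b^2<0$, and the right hand side of (\ref{rr}) would be
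positive, a contradiction. So $a+b>0$ and $\alpha>0$ everywhere, as claimed.

The conditions of Result 2 are mild. Every function that is nonlinear and
analytic at $T=0$ meets the first. The bounds on $f(0)$ say that the
cosmological constant is small on the scale of the central pressure and
density. Finally, the Friedmann equation reads $f-2Tf_T=2\kappa\rho$ with
$T=-6H^2$, so the last condition says that the corresponding flat universes
have nonnegative density.

We now turn to the class of models considered in Ref.~\cite{BAN12},
\begin{equation}
f(T)=T+\epsilon\varphi(T),
\end{equation}
with $\epsilon$ small. One might hope that the instability then becomes slow,
or retreats to extremely large $\ell$. Neither happens. We fix a shell inside a
regular star of general relativity. By Result 2, whose proof that $b<0$ and
$\alpha>0$ applies to $f=T$, the shell has $b<0$, $\alpha>0$ and $T<0$. We need
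$\varphi$ to be smooth only for these values of $T$, so models such as
$\varphi=-(-T)^{-n}$ are included.

The shell extends to a smooth family of static solutions for small $\epsilon$.
Indeed, (\ref{rr}) can be solved for $a$ by the implicit function theorem,
since $r'>0$. Then (\ref{tt}), $r'=1+rb$ and $p'=-(\rho+p)a$ form a regular
system of ordinary differential equations, and the angular field equation
follows from (\ref{Noether}). Let $\bar\rho(r)$ be the mean density inside the
radius $r$ of the $\epsilon=0$ star, so that $\kappa\bar\rho=3(1-r'^2)/r^2$.

\medskip\noindent{\bf Result 3.} {\it Fix $\ell\ge2$ and smooth data
$\mathbf y(0,x)$ supported inside the shell. Let $t_1$ be shorter than the
light travel time from their support to the boundary of the shell. For small
$\epsilon$ the complete linearized equations have a solution on $0\le t\le t_1$
with
\begin{equation}
\mathbf y(t,x)=\exp\!\big(Nt\mathcal A/r\big)\,\mathbf y(0,x)+O(\epsilon),
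\qquad h_{\mu\nu}=O(\epsilon),
\label{limit}
\end{equation}
where $N$, $r$ and $\mathcal A$ are those of the $\epsilon=0$ star. The
eigenvalues $z$ of $\mathcal A$ obey
\begin{equation}
z^4-\Sigma z^2+\Pi=0,\qquad
\Sigma=2\alpha L^2+2\beta+1,\qquad \Pi=(L^2-2)(\alpha^2L^2-\beta).
\label{disp}
\end{equation}
At every radius where $\rho\le\bar\rho$, one of them satisfies
\begin{equation}
{\rm Re}\,z\ge\max\Big\{\tfrac12,\ \sqrt{\alpha(\ell-1)(\ell+2)},\
\big(|\Pi|/4\big)^{1/4}\Big\}.
\label{bound}
\end{equation}}

Equation (\ref{limit}) is proved in \ref{appB}. Applying $\mathcal A$ twice, we
find from (\ref{main}) that an eigenvector obeys
\begin{equation}
\begin{aligned}
z^2\psi&=(\alpha L^2+2\beta)\psi-L(\alpha+\beta)V,\\
z^2V&=(\alpha L^2+1)V-L(2\alpha+1)\psi .
\end{aligned}
\end{equation}
The determinant of this system is the characteristic polynomial of
$\mathcal A$, and it reduces to (\ref{disp}).

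To bound the roots we need $\beta$. At $\epsilon=0$, the angular Einstein
equation $a'+a^2+ar'/r+r''/r=\kappa p$, together with (\ref{tt}) and
(\ref{rr}), gives
\begin{equation}
(a+b)'=\frac{a+b}r+a(b-a),\qquad
b'=\frac br+\frac\kappa2(\bar\rho-\rho).
\end{equation}
Inserting these in $T'=4ab'+4b(a+b)'$ and using $a=-(1+2\alpha)b$, we obtain
\begin{equation}
\beta=-\frac12-2\alpha+(1+2\alpha)
\left[\frac{\kappa r(\bar\rho-\rho)}{4|b|}+(1+\alpha)\,r|b|\right].
\label{beta}
\end{equation}
If $\rho\le\bar\rho$ the bracket is positive, and so
$\Sigma>2\alpha(L^2-2)>0$. One root has ${\rm Re}\,z^2\ge\Sigma/2$, and hence
${\rm Re}\,z\ge\sqrt{\Sigma/2}$. This gives the second bound in (\ref{bound}).

If $\Pi\le0$, the larger value of $z^2$ is real and at least $\sqrt{|\Pi|}$. If
$\Pi>0$, the two roots with positive real part obey
$(z_1+z_2)^2=\Sigma+2\sqrt\Pi$. In both cases the third bound follows. For the
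first bound, note that $\beta\ge-1/4$ implies $\Sigma\ge1/2$, while
$\beta<-1/4$ implies $\Pi\ge1$. This completes the proof.

Let us estimate the time scales. The growth rate in proper time is
${\rm Re}\,z/r$, and $\rho\le\bar\rho$ holds whenever the density does not
increase outwards. The e-folding time is then at most $2r$ for every
$\ell\ge2$. This is about $0.04$~s for a fluid sphere the size of the earth and
$5$~s for the sun.

Higher multipoles grow faster. In a Newtonian body $\alpha\ll1$ and
$\beta\simeq1-3\rho/2\bar\rho$. Where $\beta\neq0$, the third bound in
(\ref{bound}) increases like $\sqrt\ell$ as long as
$\alpha^2L^2\ll|\beta|$, so many e-foldings fit within the time $t_1$. For
still larger $\ell$ the rate approaches $\sqrt\alpha\,q$, as in Result 1. Near
the centre of the sun, $\sqrt\alpha\simeq\sqrt{3p_c/2\rho_c}$ corresponds to
about $500$~km/s. The parameter $\epsilon$ controls the amplitude of the
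curvature response (\ref{Delta}), but it has dropped out of the rate.

We can also see why isotropic perturbations are misleading. For $\ell=0$ the
amplitudes $X$ and $V$ are absent, and the remaining two equations in
(\ref{main}) give $z^2=2\beta$ in the same limit. By (\ref{beta}) this is
negative near the centre, and throughout a Newtonian body of uniform density.
The perturbation then oscillates. The instability of such a region lies in the
nonradial Lorentz perturbations, which the ansatz of Ref.~\cite{BAN12} leaves
out.

\section{Conclusion}

The stability of ordinary gravitating bodies is a basic test of modified
gravity. Metric $f(R)$ theories avoid the Dolgov--Kawasaki instability when
$f_{RR}>0$, and $f(T)$ theories were thought to need no condition at all. We
have shown that in $f(T)$ gravity the relevant sign is that of $\alpha$, and
that the equilibrium equations force the unstable sign. At the centre of a star
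with $f(0)=0$ one has $\alpha=3p_c/2\rho_c$ for every $f$. Under the mild
conditions of Result 2, every regular star is linearly unstable at an unbounded
rate. The growing fields are two even parity modes that general relativity
lacks, so static spherical backgrounds do reveal extra degrees of freedom, as
Ref.~\cite{Gol24} anticipated.

Our analysis is linear, like that of Refs.~\cite{Dolg03,Far06,BAN12}, and does
not determine the end state. For small $\epsilon$ the tetrad may leave the
linear regime while the metric has changed very little. A short distance cutoff
would limit the rate in Result 1, but it would not affect the low multipoles in
Result 3. We have not treated odd parity, rotating bodies, or tetrads with an
extra radial boost or rotation that makes $T$ constant. For the standard tetrad
(\ref{tetrad}), on which the usual $f(T)$ stellar models are built, the static
solutions are not stable equilibria.

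\appendix
\section{}\label{appA}

We derive Eqs.~(\ref{main}) and (\ref{Delta}). Varying (\ref{K}) gives
\begin{equation}
\delta K_{\mu\nu\rho}=\hat\nabla_\rho\lambda_{\mu\nu}+\cdots ,
\end{equation}
where, as in the text, the ellipsis stands for terms linear in $h_{\mu\nu}$ and
its first derivatives. We suppress it in this appendix.

For the tetrad (\ref{tetrad}), the basis $(u,n,e_A)$ is $\hat\nabla$-parallel
along $u$ and $n$. Along the spheres, $\hat\nabla_Cu=0$, $\hat\nabla_Cn=e_C/r$
and $\hat\nabla_Ce_A=D_Ce_A-\delta_{AC}\,n/r$. Write $\lambda_{0n}=\Psi$,
$\lambda_{An}=X_A$ and $\lambda_{0A}=V_A$. Then
$\delta K_{\mu\nu0}=\dot\lambda_{\mu\nu}$,
$\delta K_{\mu\nu n}=\lambda_{\mu\nu}'$, and
\begin{equation}
\begin{aligned}
\delta K_{0nC}&=D_C\Psi-V_C/r,\qquad&
\delta K_{0AC}&=D_CV_A+\delta_{AC}\Psi/r,\\
\delta K_{AnC}&=D_CX_A,&
\delta K_{ABC}&=(\delta_{BC}X_A-\delta_{AC}X_B)/r .
\end{aligned}
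\end{equation}
The traces needed below are
\begin{equation}
\delta K_0=-\Psi'-D^AV_A-2\Psi/r,\qquad
\delta K_A=-\dot V_A-X_A'-X_A/r .
\end{equation}
Define $P_{\mu\nu}=k^\sigma{}_\sigma(g_{\mu\nu}-n_\mu n_\nu)-k_{\mu\nu}$, so
that $P^0{}_0=2b$ and $P^A{}_B=(a+b)\delta^A_B$. Equations (\ref{T}) and
(\ref{Kbg}) give $\delta T=2P^{\mu\nu}\delta K_{\mu n\nu}$. We introduce $\eta$
as an additional unknown and impose $\delta T=T'\eta$, that is
\begin{equation}
-4b\dot\Psi+2(a+b)D^AX_A=T'\eta .
\label{A1}
\end{equation}

It follows that $\delta f_T=f_T'\eta$. The radial part of
$\partial_\mu\delta f_T$ drops out of (\ref{anti}), because $k_{\mu\nu}$ is
symmetric. The linearization of (\ref{anti}) is therefore $f_T'$ times
\begin{equation}
\delta K_\mu n_\nu-\delta K_\nu n_\mu+\delta K_{\mu n\nu}-\delta K_{\nu n\mu}
+(n_\mu P_\nu{}^\sigma-n_\nu P_\mu{}^\sigma)\partial_\sigma\eta .
\label{A2}
\end{equation}
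The $AB$ component vanishes for even parity. In the $0n$ and $An$ components
the radial derivatives cancel. Setting the $0n$, $An$ and $0A$ components to
zero gives
\begin{equation}
\begin{gathered}
2b\dot\eta+D^AV_A+2\Psi/r=0,\qquad
\dot V_A+X_A/r+(a+b)D_A\eta=0,\\
\dot X_A=D_A\Psi-V_A/r .
\end{gathered}
\label{A3}
\end{equation}
With (\ref{amp}), $\eta=\zeta Y/2b$ and $D^AY_A=-qY$, Eqs.~(\ref{A1}) and
(\ref{A3}) become (\ref{main}). Every solution of (\ref{main}) thus solves the
linearization of (\ref{anti}), even at radii where $f_T'=0$.

Finally, take the tracefree angular part of $\delta E^\mu{}_\nu=0$. The
background has $K_A=0$, $\partial_Af_T=0$ and $U_A=0$, and its angular blocks
are pure traces. What remains is
\begin{equation}
f_T\Delta_{AB}=f_T'\,D_{\langle A}X_{B\rangle},
\end{equation}
where the brackets denote the symmetric tracefree part. The tensor harmonic
\[
Y_{AB}=\frac{r^2D_{\langle A}D_{B\rangle}Y}{\sqrt{L^2(L^2-2)/2}}
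\]
has unit norm on the unit sphere. Writing $\Delta_{AB}=\Delta\,Y_{AB}$ gives
(\ref{Delta}).

\section{}\label{appB}

We prove Result 1 and Eq.~(\ref{limit}). The tools are the harmonic gauge
\cite{CB52} and energy estimates for symmetric hyperbolic systems \cite{Fr54}.
The link between complex characteristics and ill-posedness is classical
\cite{LM}. Here we must also satisfy the constraints and control a gauge
invariant quantity.

\medskip\noindent{\it The evolution system.}
Let $\mathbf h$ collect the seven even parity amplitudes of $h_{\mu\nu}$ with
respect to $Y$, $Y_A$, $\delta_{AB}Y$ and $Y_{AB}$. On these harmonics $D_A$
acts as $q$ times a matrix bounded uniformly in $\ell$, and $D^AD_A$ acts as
$-q^2$ plus a bounded matrix. We write $[\,\cdot\,]$ for a linear combination
of the enclosed quantities, with matrix coefficients that depend smoothly on
$x$. These coefficients and their derivatives are bounded on the shell
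uniformly in $\ell\ge2$. Equation (\ref{main}) then reads
\begin{equation}
\dot{\mathbf y}=r^{-1}\mathcal A\mathbf y+[\dot{\mathbf h},\mathbf h',q\mathbf h].
\label{B1}
\end{equation}

Let $\mathbf m=(m_1,m_2,m_3)$ be the amplitudes of
$\delta p/\big((\rho+p)c_s\big)$, $\delta U^n$ and $\delta U^A$. The linearized
Euler equations are
\begin{equation}
\begin{pmatrix}\dot m_1\\ \dot m_2\\ \dot m_3\end{pmatrix}
=-c_s\begin{pmatrix}m_2'-qm_3\\ m_1'\\ qm_1\end{pmatrix}
+[\mathbf m]+[\dot{\mathbf h},\mathbf h',q\mathbf h].
\label{B2}
\end{equation}

For the symmetric field equations, put
$\bar h_{\mu\nu}=h_{\mu\nu}-\frac12g_{\mu\nu}h^\sigma{}_\sigma$ and
$H_\nu=\nabla^\mu\bar h_{\mu\nu}$. We first solve the reduced equations
\begin{equation}
\delta E_{(\mu\nu)}=f_T\big(\nabla_{(\mu}H_{\nu)}
-\tfrac12g_{\mu\nu}\nabla^\sigma H_\sigma\big),
\label{red}
\end{equation}
with $\delta f_T=f_T'\eta$. Their only second order term is
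$-\frac12f_T\Box\bar h_{\mu\nu}$. By (\ref{E}), the fields $\lambda_{\mu\nu}$
and $\eta$ enter with at most one derivative. Eliminating $\dot{\mathbf y}$ by
(\ref{B1}), we get
\begin{equation}
\ddot{\mathbf h}-\mathbf h''+q^2\mathbf h
=M\mathbf y'+q[\mathbf y]+[\dot{\mathbf h},\mathbf h',q\mathbf h]+[\mathbf m],
\label{B3}
\end{equation}
where $M$ is a coefficient matrix of the kind just described. Every term
containing $\mathbf y$ in (\ref{B3}) carries a factor $f_T'$ or $f_T''$.

The term $M\mathbf y'$ is absorbed by the variables
\[
\mathbf w=(\mathbf w_1,\mathbf w_2,\mathbf w_3)
=(\dot{\mathbf h},\ \mathbf h'+M\mathbf y,\ q\mathbf h).
\]
We evolve $\mathbf w_2$ by
$\partial_t\mathbf w_2=(N\mathbf w_1)'+M\partial_t\mathbf y$, with
$\partial_t\mathbf y$ taken from (\ref{B1}). This preserves the relation
$\mathbf w_2=\mathbf h'+M\mathbf y$. Since (\ref{B1}) contains no $\mathbf y'$,
the system becomes
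\begin{equation}
\begin{aligned}
\dot{\mathbf y}&=r^{-1}\mathcal A\mathbf y+[\mathbf y]+[\mathbf w],\\
\dot{\mathbf w}&=S_1\mathbf w'+qJ_1\mathbf w+[\mathbf w]+q[\mathbf y]+[\mathbf m],\\
\dot{\mathbf m}&=S_2\mathbf m'+qJ_2\mathbf m+[\mathbf m]+[\mathbf w]+[\mathbf y].
\end{aligned}
\label{sys}
\end{equation}
Here $S_1\mathbf w=(\mathbf w_2,\mathbf w_1,0)$ and
$J_1\mathbf w=(-\mathbf w_3,0,\mathbf w_1)$, and $S_2$, $J_2$ are read off from
(\ref{B2}). The matrices $S_{1,2}$ are symmetric with norm at most one, and
$J_{1,2}$ are antisymmetric.

For each fixed $\ell$, (\ref{sys}) is a linear symmetric hyperbolic system in
$(t,x)$ whose speeds do not exceed that of light. Smooth data supported inside
the shell therefore have a unique smooth solution, supported in the shell,
until a light signal from the support reaches its boundary. This time does not
depend on $\ell$.

\medskip\noindent{\it The constraints.}
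Choose any smooth $\mathbf y(0)$ supported inside the shell, and take
$\mathbf h=\dot{\mathbf h}=0$ at $t=0$. The components $\delta G_{0\nu}$
contain no second time derivatives, so they vanish initially. Since $\rho+p>0$,
the constraints $\delta E_{(0\nu)}=0$ are then algebraic equations for
$\delta\rho$, $\delta U^n$ and $\delta U^A$. Their solution has the form
\begin{equation}
\mathbf m(0)=q[\mathbf y(0)]+[\mathbf y'(0)],
\label{m0}
\end{equation}
again with a factor $f_T'$ or $f_T''$ in every term.

With these data $H_\nu=0$ at $t=0$, and the $0\nu$ components of (\ref{red})
give $\dot H_\nu=0$ there. Equations (\ref{B1}) and (\ref{B2}) imply
$\delta E_{[\mu\nu]}=0$ and $\delta(\nabla^\mu\Theta_{\mu\nu})=0$. The identity
(\ref{Noether}) then gives $\nabla^\mu\delta E_{(\mu\nu)}=0$. The divergence of
(\ref{red}) is thus a homogeneous wave equation for $H_\nu$, with principal
part $\frac12f_T\Box H_\nu$. Hence $H_\nu=0$, and we have a solution of all the
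linearized equations.

\medskip\noindent{\it Proof of Result 1.}
Fix a smooth $\chi(x)$ supported inside the shell, with $\|\chi\|=1$, and take
\begin{equation}
X=\zeta=\chi,\qquad \psi=V=\sqrt\alpha\,\chi\qquad\text{at }t=0 .
\end{equation}
By (\ref{B1}) and (\ref{m0}), all $C^k$ norms of the initial data are bounded
by powers of $\ell$. Below, $C$ denotes constants independent of $\ell$, of
$t$, and of the choice of a sufficiently small $t_0$. A hat denotes
multiplication by $e^{-L\gamma(x)t}$, and we set
\[
\mathcal Y=\|\hat{\mathbf y}\|,\qquad \mathcal W=\|\hat{\mathbf w}\|,\qquad
\mathcal M=\|\hat{\mathbf m}\|/L .
\]
All three are at most $C$ at $t=0$.

Let $\gamma_0>0$ be the minimum of $\gamma$ on the shell. Choose $t_0$ below
the light travel time and so small that $N|\gamma'|t_0\le\gamma/2$. The weight
adds the term $-L(\gamma-N\gamma'tS_1)\hat{\mathbf w}$ to
$\partial_t\hat{\mathbf w}$, and the matrix in parentheses is at least
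$\gamma_0/2$. The same holds for $\hat{\mathbf m}$, with $S_2$.

Multiply the last two equations of (\ref{sys}) by $\hat{\mathbf w}$ and
$\hat{\mathbf m}$ and integrate over $x$. The terms with $J_{1,2}$ drop out,
and the radial derivatives leave bounded terms after an integration by parts.
For large $L$ we obtain
\begin{equation}
\begin{aligned}
\frac{d\mathcal W}{dt}&\le-\frac{\gamma_0L}4\mathcal W+CL(\mathcal Y+\mathcal M),\\
\frac{d\mathcal M}{dt}&\le-\frac{\gamma_0L}4\mathcal M+\frac CL(\mathcal Y+\mathcal W).
\end{aligned}
\end{equation}
Let a star denote the supremum over $0\le t\le t_0$. Integration gives
$\mathcal W_*\le C(1+\mathcal Y_*+\mathcal M_*)$ and
$\mathcal M_*\le C+C(\mathcal Y_*+\mathcal W_*)/L^2$. Hence, for large $L$,
\begin{equation}
\mathcal W_*+\mathcal M_*\le C(1+\mathcal Y_*).
\label{WM}
\end{equation}

The terms of order $L$ in $\mathcal A$ are diagonalized by
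\[
\mathbf y_\pm=\big(X\pm\psi/\sqrt\alpha,\ \zeta\pm V/\sqrt\alpha\big),
\]
which obey
$\partial_t\mathbf y_\pm=\pm L\gamma\,\mathbf y_\pm+[\mathbf y]+[\mathbf w]$.
Therefore
\begin{equation}
\partial_t\hat{\mathbf y}_+=[\hat{\mathbf y}]+[\hat{\mathbf w}],\qquad
\partial_t\hat{\mathbf y}_-=-2L\gamma\,\hat{\mathbf y}_-
+[\hat{\mathbf y}]+[\hat{\mathbf w}],
\end{equation}
with $\mathbf y_+(0)=(2\chi,2\chi)$ and $\mathbf y_-(0)=0$. Integrating in time
and using (\ref{WM}),
\begin{equation}
\|\hat{\mathbf y}_+(t)-\mathbf y_+(0)\|+\|\hat{\mathbf y}_-(t)\|
\le Ct\,(1+\mathcal Y_*).
\label{ypm}
\end{equation}
In particular $\mathcal Y_*\le C+Ct_0(1+\mathcal Y_*)$. For small $t_0$ this
gives $\mathcal Y_*\le C$, and then $\mathcal W_*\le C$. Reducing $t_0$ once
more, (\ref{ypm}) yields
\begin{equation}
\|\hat X-\chi\|\le\tfrac12,\qquad \|\hat\zeta-\chi\|\le\tfrac12
\qquad(0\le t\le t_0).
\end{equation}
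The functions $f_T'$, $T'$ and $b$ are bounded away from zero on the shell. The
first estimate in (\ref{growth}) now follows from (\ref{amp}). The second
follows from (\ref{Delta}), because the omitted terms there are
$[\mathbf w]+[\mathbf y]$ and have bounded weighted norm.

\medskip\noindent{\it Proof of Eq.~(\ref{limit}).}
For $f=T+\epsilon\varphi$ and fixed $\ell$, the coefficients of (\ref{sys}) and
the data (\ref{m0}) depend smoothly on $\epsilon$. At $\epsilon=0$ we have
$f_T'=f_T''=0$, so $\mathbf y$ disappears from (\ref{B3}) and $\mathbf m(0)=0$.
By uniqueness $\mathbf h=\mathbf m=0$, and (\ref{B1}) becomes the ordinary
differential equation $\partial_t\mathbf y=(N/r)\mathcal A\mathbf y$.

The difference between the solutions at $\epsilon$ and at $0$ obeys (\ref{sys})
with a smooth source and initial data of order $\epsilon$. The energy estimate
for this symmetric hyperbolic system bounds the difference by $O(\epsilon)$ in
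every Sobolev norm on $0\le t\le t_1$. This proves (\ref{limit}).

\end{document}
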